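# One Game for the Lottery Preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins's lottery preparation makes supercompact, strongly compact and strong cardinals indestructible by various kinds of forcing. I derive these results, and their level-by-level versions, from a single lemma. Its proof plays one game along a cover of $j''2^\mu$ and reads the new measure or extender off the play. No generic filter is built, no seed hull is formed, and no closure is required of the target model. Fast function forcing is handled in the same step, so that none of its theory is needed.

Laver [Lav78] made supercompact cardinals indestructible, and Gitik and Shelah [GitShl89] did the same for strong cardinals. Hamkins [Ham00] then found one forcing, the lottery preparation, which serves for both and also gives some indestructibility to an arbitrary strongly compact cardinal.

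The forcing is uniform, but the known proofs are not. Supercompactness measures are recovered by the closure of a tail forcing, and strong compactness measures by a covering argument of Menas [Men74]. The level-by-level results build a generic filter by diagonalization. For a strong cardinal, the filter is built over a seed hull and then transferred. When a fast function is used, one first needs its preservation theorems, its Menas properties and the Flexibility Theorem. Later accounts, such as [Cum10] and [AptDimUsu19], use the same methods.

**Question.** *Is there a single argument for all the cases?*

I give one here, and use it to prove the following.

**Main Lottery Preparation Theorem** (Hamkins). *Perform the lottery preparation of $\kappa$, relative either to a generic fast function or to a function with the appropriate Menas property.*

1. *If $\kappa$ was supercompact, it remains so after any further ${<}\kappa$-directed closed forcing.*
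2. *If $\kappa$ was strongly compact, it remains so after $\mathrm{Add}(\kappa,1)$ and after the club forcing for any special set. With a fast function, this includes shooting a club that avoids the measurable cardinals, and $\kappa$ also remains strongly compact after long Prikry forcing with any accessible filter.*
3. *If $\kappa$ was strong and $2^\kappa=\kappa^+$, it remains strong after any ${\le}\kappa$-strategically closed forcing and after $\mathrm{Add}(\kappa,1)$.*
4. *Statement 1 holds level-by-level for $\lambda$-supercompactness when $2^{\lambda^{<\kappa}}=\lambda^+$, and statement 3 holds level-by-level for $H(\chi)$-strongness.*

The point is that in every case the embedding $j:V\to M$ comes with a short set $s\supseteq j''2^\mu$ whose *proper initial segments* lie in $M$. Strong compactness provides such an $s$ in $M$ itself, and the GCH hypotheses let us take $s=j''\mu^+$. A descending sequence of conditions defined canonically along $s$ again has its initial segments in $M$, so it never gets stuck.

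The ingredients have a history. Master conditions, and the definition of a measure from a descending sequence of conditions, go back to Silver. Such sequences are also familiar from Gitik's work, including [GitShl89]. That $j\restriction\alpha\in M$ for $\alpha<\kappa^+$ is an old observation of Kunen. The poset $\mathbb T$ below is a form of Laver's termspace forcing. The particular master conditions, the composition of embeddings and the reuse of the stage $\kappa$ generic in Theorem 3.5 are from [Ham00]. The closest earlier argument is Menas's, as presented in [Ham00, Theorem 1.7], which amounts to the case $s\in M$. What I add is the common hypothesis on $s$, the one proof that it permits, and the treatment of the fast function and the lottery as a single forcing.

Section one recalls the forcing, section two proves the lemma, and section three gives the precise statements and their proofs. Embeddings are elementary, with transitive target and, unless otherwise stated, critical point $\kappa$. The ground model $V$ is available as a predicate in its extensions.

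## §1 The Lottery Preparation

In the game of length $\alpha$ on a poset, each of $\alpha$ rounds consists of a move by player II below all earlier moves, followed by a move of player I below hers. She opens with the trivial condition, and she wins if she can always move. The poset is *${<}\rho$-strategically closed* if she has a winning strategy for each length $\alpha<\rho$. It is *${\le}\kappa$-strategically closed* if she has one for length $\kappa+1$. It is *allowed* at an inaccessible $\gamma$ if it is ${<}\gamma$-strategically closed.

The *lottery sum* of a set of posets is their disjoint union with a new greatest element. Let $f$ be a partial function from $\kappa$ to $\kappa$. I assume that its domain consists of inaccessible cardinals, as is true of a fast function and is used tacitly in the proof of [Ham00, Theorem 4.10]. The *lottery preparation* $\mathbb P$ relative to $f$ is a reverse Easton iteration of length $\kappa$. At each $\gamma\in\operatorname{dom}f$ with $f''\gamma\subseteq\gamma$, it forces with the lottery sum of the posets in $H(f(\gamma)^+)$ that are allowed at $\gamma$. The other stages are trivial.

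Woodin's *fast function forcing* $\mathbb F$ consists of the partial functions $p$ from $\kappa$ to $\kappa$, of size less than $\kappa$, such that each $\gamma\in\operatorname{dom}p$ is inaccessible and satisfies $p''\gamma\subseteq\gamma$ and $|p\restriction\gamma|<\gamma$. They are ordered by extension.

Throughout, $\kappa$ is at least measurable and $G$ is $V$-generic for one of two forcings:

- **(A)** $\mathbb B=\mathbb P$, relative to a function $f\in V$;
- **(B)** $\mathbb B=\mathbb F*\dot{\mathbb P}$, relative to the generic fast function $f$.

I use two textbook facts about an inaccessible $\rho$. The first is Easton's lemma [Jec03, Lemma 15.19]: a ${<}\rho$-closed poset adds no sequences of ordinals of length less than $\rho$ over an extension by forcing of size less than $\rho$. The second concerns a reverse Easton iteration whose part before stage $\rho$ has size less than $\rho$. If the remaining iterands are ${<}\rho$-strategically closed, then so is the remaining iteration [Cum10, §7].

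Splitting $\mathbb B$ at stages below $\kappa$, as in the next proof, shows in the usual way that $\kappa$ stays inaccessible in $V[f]$ and $V[G]$. It follows that $\mathbb B$ has a dense subset of size $\kappa$.

Now let $j:V\to M$ be an embedding with $M_{\kappa+1}=V_{\kappa+1}$, and fix the following.

- An ordinal $\delta<j(\kappa)$. In case (A) it must be $j(f)(\kappa)$. In case (B) we may choose it freely.
- The least inaccessible $\rho$ of $M$ above $\kappa$ and $\delta$. Note that $\rho<j(\kappa)$.
- A poset $\mathbb S\in H(\delta^+)^{M[G]}$ that is allowed at $\kappa$ in $M[G]$, and an $M[G]$-generic $h\subseteq\mathbb S$.

A *continuation* is an $M$-generic $G^+\subseteq j(\mathbb B)$ that agrees with $G$ below $\kappa$, whose function takes the value $\delta$ at $\kappa$, and whose stage $\kappa$ lottery selects $\mathbb S$ and adds $h$.

**Factor Lemma 1.1.** *Let $\dot{\mathbb Q}$ be a $\mathbb B$-name for a poset allowed at $\kappa$. Below the condition asking for $\delta$ and $\mathbb S$ at $\kappa$, the forcing $j(\mathbb B*\dot{\mathbb Q})$ is equivalent in $M$ to*
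$$(\mathbb A\times\mathbb C)*\dot{\mathbb R},$$
*where $\mathbb A=\mathbb B*\dot{\mathbb S}$ has size at most $\max(\kappa,|\delta|)$, $\mathbb C$ is ${<}\rho$-closed, and $\dot{\mathbb R}$ is forced to be ${<}\rho$-strategically closed. The remainder $\mathbb C*\dot{\mathbb R}$ adds no sets of rank below $\rho$ to $M[G][h]$. For every continuation $G^+$, the embedding extends to $j^+:V[G]\to M[G^+]$.*

**Proof.** In case (A), let $\mathbb C$ be trivial. In case (B), a condition of $j(\mathbb F)$ containing $\langle\kappa,\delta\rangle$ has no point of its domain in $(\kappa,\rho)$. It therefore amounts to a condition of $\mathbb F$ together with a condition whose domain lies in $[\rho,j(\kappa))$. The latter conditions form a poset $\mathbb C$, which is ${<}\rho$-closed by taking unions. By Easton's lemma, $\mathbb C$ does not affect the lotteries at stages up to and including $\kappa$.

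In either case, the lotteries below $\kappa$ form $\mathbb P$, and the one at $\kappa$ is held among the allowed posets of $H(\delta^+)^{M[G]}$. The next lottery comes at $\rho$ or later. Let $\dot{\mathbb R}$ consist of these later lotteries followed by $j(\dot{\mathbb Q})$. Each is ${<}\rho$-strategically closed, and hence so is $\dot{\mathbb R}$. Thus neither $\mathbb C$ nor $\dot{\mathbb R}$ adds a sequence of ordinals of length less than $\rho$, or a set of rank below $\rho$.

Finally, conditions in $\mathbb F$ and $\mathbb P$ are bounded below $\kappa$ and are not moved. So $j''G\subseteq G^+$, which is the criterion for extending $j$. ∎

## §2 Playing Along a Cover

Let $g\subseteq\mathbb Q$ be $V[G]$-generic, where $\mathbb Q$ is allowed at $\kappa$. Let $W$ be $V[G][g]$ or a further forcing extension of it. Keep the notation of section one, and assume that $j$ and $M$ are classes of $W$ and that $h\in W$. By a *lift* I mean an extension of $j$ to
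$$j^+:V[G][g]\to M[G^+][g^+],$$
found in some forcing extension of $W$, in which $G^+$ is a continuation.

There are two hypotheses. In the second, $\mu\ge\kappa$ is a cardinal and $\theta=2^\mu$, both in the sense of $V$.

- **(M)** For every continuation $G^+$, the set $j^+{}''g$ has a lower bound in $j^+(\mathbb Q)$.
- **(C$_\mu$)** There is a set $s\in W$ of order type less than $\rho$ such that $j''\theta\subseteq s\subseteq j(\theta)$, and $s\cap j(\alpha)\in M$ for every $\alpha<\theta$.

Clearly (C$_\mu$) holds if $j''\theta$ is covered by a set in $M$ of size at most $\delta$ there.

It also holds if $2^\mu=\mu^+$, $\mu\le\delta$ and $j''\mu\in M$. To see this, take $s=j''\mu^+$. If $b$ maps $\mu$ onto $\alpha$, then $s\cap j(\alpha)=j(b)''(j''\mu)\in M$. Moreover $P(\mu)\subseteq M$, so $\mu^+<\rho$. This is the only use I make of the GCH.

**Main Lemma 2.1.** *Assume (M), (C$_\mu$) and $|\mathbb Q|\le\mu$. Let $D\in V$ have size at most $\mu$, and let $A\in M$ have size less than $\rho$ in $M$. Then $W$ contains a function $E$, defined on the subsets of $D$ in $V[G][g]$, with the following property. For any family in $V[G][g]$ of at most $\mu$ such sets, there is a lift $j^+$ with*
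$$E(X)=j^+(X)\cap A\quad\text{for all $X$ in the family.}$$

**Proof.** We may assume that $\mathbb B*\dot{\mathbb Q}$ has a dense subset of size at most $\mu$. So in $V[G][g]$ we have $\operatorname{cof}\theta>\mu$, and the subsets of $D$ can be listed as $\langle X_\alpha\mid\alpha<\theta\rangle$. Let $\dot X$ name this list.

Working in $M$, let $\mathbb T$ consist of the conditions $(1,c,\dot r)$ in $(\mathbb A\times\mathbb C)*\dot{\mathbb R}$. For $t=(1,c,\dot r)$, write $a\wedge t$ for $(a,c,\dot r)$. The poset $\mathbb T$ is ${<}\rho$-strategically closed: player II takes lower bounds in $\mathbb C$, and names the replies of a fixed strategy for $\dot{\mathbb R}$.

Say that $t$ *reduces* a sentence $\varphi$ of the forcing language if $a\wedge t$ decides $\varphi$ for densely many $a\in\mathbb A$. For each $a$, the set of $t$ such that $a'\wedge t$ decides $\varphi$ for some $a'\le a$ is open and dense in $\mathbb T$. Indeed, given $(1,c,\dot r)$, find $(a',c',\dot r')\le(a,c,\dot r)$ deciding $\varphi$, and mix $\dot r'$ below $a'$ with $\dot r$ elsewhere. Intersecting fewer than $\rho$ such sets, we see that for each $\xi<j(\theta)$, densely many $t$ reduce all the sentences
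$$\check x\in j(\dot X)(\check\xi),\qquad x\in A.\tag{$*_\xi$}$$

Every member of $\mathbb T$ denotes a condition in the remainder $\mathbb C*\dot{\mathbb R}$ of $M[G][h]$, and every such condition arises in this way. By (M), we can force with the remainder over $W$ so that $g^+$ contains a lower bound of $j^+{}''g$. Hence some $t_*\in\mathbb T$ forces over $W$ that $j''(G*g)\subseteq G^+*g^+$, and so that $j$ lifts.

We may assume that $s\subseteq\sup j''\theta$. Fix in $M$ a well-ordering of $\mathbb T$ and a winning strategy for player II in the game whose length is the order type of $s$. Index the rounds by the elements of $s$. Let player II follow her strategy, and in round $\xi$ let player I make the least legal move $t_\xi\le t_*$ that reduces $(*_\xi)$.

For each $\xi\in s$, this recursion can be carried out through round $\xi$ *inside $M$*, because $s\cap(\xi+1)\in M$. It does not get stuck, since the strategy is winning there. The resulting partial plays agree with one another, so their union is a descending sequence $\langle t_\xi\mid\xi\in s\rangle$ in $W$.

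Given $X\subseteq D$, let $\alpha$ be least with $X=X_\alpha$, and put
$$E(X)=\{x\in A\mid a\wedge t_{j(\alpha)}\Vdash\check x\in j(\dot X)(j(\alpha))\text{ for some }a\in G*h\}.$$
The indices of any $\mu$ sets are bounded by some $\beta<\theta$. Force with the remainder over $W$ below $t_{j(\beta)}$, obtaining a lift $j^+$. For $\alpha\le\beta$, the generic filter contains $a\wedge t_{j(\alpha)}$ for every $a\in G*h$. Each sentence in $(*_{j(\alpha)})$ is decided by one of these conditions. Therefore $E(X)=j^+(X)\cap A$ for each set $X$ in the family. ∎

This suffices because each instance of the axioms for a measure or an extender mentions only a few sets.

**Corollary 2.2.** *Assume (M), (C$_\mu$), $|\mathbb Q|\le\mu$ and $W=V[G][g]$. If $\lambda\ge\kappa$ and $\lambda^{<\kappa}\le\mu$, then $\kappa$ is $\lambda$-strongly compact in $W$. If also $j''\lambda\in M$, then $\kappa$ is $\lambda$-supercompact in $W$.*

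**Proof.** Let $x=j''\lambda$ if this is in $M$, and otherwise let $x=s\cap j(\lambda)$. Then $j''\lambda\subseteq x\in j(D)$, where $D=(P_\kappa\lambda)^V$. Apply the lemma with $A=\{x\}$, and let
$$U=\{X\subseteq P_\kappa\lambda\mid x\in E(X\cap D)\}.$$
A failure of $U$ to be a fine $\kappa$-complete ultrafilter, or to be normal, would be witnessed by at most $\lambda$ sets. On those sets $U$ agrees with $\{X\mid x\in j^+(X)\}$ for some lift $j^+$. The latter is a fine $\kappa$-complete ultrafilter on the sets of $W$, and it is normal when $x=j''\lambda$. ∎

For a cardinal $\chi>\kappa$, an embedding $j:V\to M$ is *$H(\chi)$-strong* if $H(\chi)\subseteq M$ and $j(\kappa)>\chi$. The cardinal $\kappa$ is strong just in case it has such embeddings for all $\chi$.

**Corollary 2.3.** *Assume (M), (C$_\kappa$) and $|\mathbb Q|\le\kappa$, and suppose that $W$ has the same $\kappa$-sequences of ordinals as $V[G][g]$. Let $\chi$ be a cardinal of $W$ with $\kappa<\chi\le\delta$, all of whose bounded subsets in $W$ lie in $M[G][h]$. Then $\kappa$ is $H(\chi)$-strong in $W$.*

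**Proof.** Let $\eta=((2^\delta)^+)^M$. By the Factor Lemma, $\eta$ is still $(2^\delta)^+$ in the target of any lift. Apply the Main Lemma with $D=[\kappa]^{<\omega}$ and $A=[\eta]^{<\omega}$, and for $a\in A$ let
$$E_a=\{X\subseteq[\kappa]^{|a|}\mid a\in E(X)\}.$$
On any $\kappa$ sets, this system agrees with the extender derived from a lift. So it is a coherent, normal system of $\kappa$-complete ultrafilters, since each instance of these properties involves at most $\kappa$ sets.

Its ultrapower is well-founded. For suppose that the pairs $(a_n,u_n)$ represent a descending sequence of ordinals of the ultrapower, with each $u_n$ ordinal-valued. The functions $u_n$ lie in $V[G][g]$, and countably many sets witness the descent. A lift agreeing with $E$ on these sets would have $j^+(u_{n+1})(a_{n+1})<j^+(u_n)(a_n)$ for all $n$, which is impossible.

We thus have an extender in $W$. Its embedding $e:W\to N$ has critical point $\kappa$ and satisfies $e(\kappa)\ge\eta$ and $a\in e(X)\leftrightarrow X\in E_a$ [Kan03, §26].

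List the bounded subsets of $\kappa$ so that each subset of an infinite $\gamma<\kappa$ appears before $(2^\gamma)^+$. Code the list by a set $Z\subseteq\kappa$ using Gödel pairing. For a suitable lift, $e(Z)\cap\eta=j^+(Z)\cap\eta$. By elementarity, this set codes every subset of $\delta$ in $M[G][h]$. So $N$ contains all bounded subsets of $\chi$ in $W$, and hence $H(\chi)^W\subseteq N$. ∎

## §3 Indestructibility After the Lottery Preparation

A *$\theta$-supercompactness embedding* has $M^\theta\subseteq M$ and $j(\kappa)>\theta$. A *$\theta$-strong compactness embedding* has a cover $s\in M$ with $j''\theta\subseteq s\subseteq j(\theta)$ and $|s|^M<j(\kappa)$. I will want $\delta\ge\theta$ for the former, $\delta\ge|s|^M$ for the latter, and $\delta\ge\chi$ for an $H(\chi)$-strong embedding.

In case (B), we simply choose such a $\delta$. In case (A), the *Menas property* of $f$, which I assume for the kind and degree of large cardinal under discussion, says that the embedding can be chosen with $j(f)(\kappa)$ this large.

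Here are the forcing notions of statement 2.

- For $S\subseteq\kappa$, the *club forcing* $\mathbb Q_S$ consists of the closed bounded subsets of $\kappa$ whose inaccessible members lie in $S$, ordered by end-extension.
- Its *coherent* version $\widetilde{\mathbb Q}_S$ also requires of a condition $c$ that, for each inaccessible limit point $\gamma$ of $c$, the set $c\cap\gamma$ be the club added by $G$ at stage $\gamma$.
- For a $\kappa$-complete filter $F$ on $\kappa$, *long Prikry forcing* $\mathbb Q_F$ consists of the pairs $(u,B)\in[\kappa]^{<\kappa}\times F$. Here $(u',B')\le(u,B)$ if $u'$ end-extends $u$, $B'\subseteq B$ and $u'\setminus u\subseteq B$.

All are allowed at $\kappa$. The last is ${<}\kappa$-closed. In a game of length $\alpha$ on either of the others, player II adds a successor ordinal above $\alpha$ at her first opportunity. At limits she takes the union and adds its supremum, which is singular if it is new.

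Unless I say otherwise, $j$ is a class of $V$, $W=V[G][g]$, $\mathbb S=\mathbb Q$ and $h=g$. This choice of $\mathbb S$ is legitimate for the club forcings, since $V[G]$ and $M[G]$ have the same $H(\kappa^+)$, which contains these posets and their strategies. It is also legitimate in case (a) below, where we may take the conditions to be ordinals below $\lambda$: there $P(\lambda)\subseteq M$, so $\mathbb Q$ belongs to $M[G]$ and is directed closed in it.

**Master Condition Lemma 3.1.** *Hypothesis (M) holds in each of these cases:*

- *(a) $\mathbb Q$ is ${<}\kappa$-directed closed of size at most $\lambda$, where $\kappa\le\lambda\le\delta$ and $j''\lambda\in M$. With $\lambda=\kappa$, this includes $\mathrm{Add}(\kappa,1)$.*
- *(b) $\mathbb Q$ is $\mathbb Q_S$ or $\widetilde{\mathbb Q}_S$, and $S$ contains a set $S_0\in V$ with $\kappa\in j(S_0)$.*
- *(c) $\mathbb Q=\mathbb Q_F$ and $j$ is a $\theta$-strong compactness embedding with $\theta\ge|F|$. Here $j$ may be a class of $W$, and $\mathbb S$ and $h$ may be arbitrary, provided that $g\in M[G][h]$.*

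**Proof.** In each case $g\in M[G^+]$. In (a), the set $j^+{}''g$ can be computed from $g$ and $j\restriction\lambda$. It is directed and has size less than $j(\kappa)$ in $M[G^+]$, so it has a lower bound.

In (b), conditions are fixed by $j^+$. Let $C=\bigcup g$. Then $C\cup\{\kappa\}$ is a condition below all members of $g$, because $\kappa\in j^+(S)$ and $C$ is the club added by $G^+$ at stage $\kappa$.

In (c), let $c$ be the union of the first coordinates in $g$, and let $\vec B$ list $F$ in length $\theta$. The set $B^*=\bigcap_{\xi\in s}j^+(\vec B)_\xi$ lies in $j^+(F)$, and is contained in $j^+(B)$ for every $B\in F$. If $(u,B)\in g$, then $c$ end-extends $u$ and $c\setminus u\subseteq B\subseteq j^+(B)$. So $(c,B^*)\le j^+(u,B)$. ∎

Call $S_0\in V$ *special* if $\kappa\in j(S_0)$ for $\theta$-strong compactness embeddings with $\theta$ arbitrarily large. In case (A), these embeddings must witness the Menas property.

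**Indestructibility Theorem 3.2.** *If $\kappa$ is strongly compact in $V$, then in $V[G]$ its strong compactness is indestructible by $\mathrm{Add}(\kappa,1)$, and by $\mathbb Q_S$ and $\widetilde{\mathbb Q}_S$ whenever $S$ contains a special set.*

**Proof.** Given $\lambda\geq\kappa$, let $\mu=\lambda^{<\kappa}$. Take a strong compactness embedding of degree at least $2^\mu$ with $\delta\ge|s|^M$. For the club forcings, take one that witnesses specialness. Then (C$_\mu$) holds, and (M) holds by 3.1(a) or (b). Apply Corollary 2.2. ∎

In case (B), the freedom to choose $\delta$ lets us prescribe the behavior of $j$ near $\kappa$.

**Composition Lemma 3.3.** *Suppose that $\kappa$ is strongly compact in $V$, that $i:V\to N$ is a class of $W$, and that $\theta\ge\kappa$. Then there is an embedding $k:N\to M$, a class of $N$ with critical point $i(\kappa)$, such that $j=k\circ i$ is a $\theta$-strong compactness embedding and $M_{i(\kappa)}=N_{i(\kappa)}$.*

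**Proof.** Let $U\in V$ be a fine measure on $P_\kappa\theta$, and let $k$ be the ultrapower of $N$ by $i(U)$. The set $s=[\mathrm{id}]$ contains $k''i(\theta)\supseteq j''\theta$, and it has size less than $k(i(\kappa))=j(\kappa)$ in $M$. ∎

Taking $i$ to be a normal ultrapower, we see that in case (B) every set in a normal measure of $V$ is special. Some normal measure concentrates on the non-measurable cardinals, so Theorem 3.2 covers the forcing that shoots a club avoiding the measurable cardinals of $V$. No GCH is needed for this.

**Indestructibility Theorem 3.4.** *In case (B), suppose that $\kappa$ is strongly compact and $\lambda$-supercompact in $V$. Then in $V[G]$ both properties are indestructible by ${<}\kappa$-directed closed forcing of size at most $\lambda$.*

**Proof.** Let $\mu\ge\lambda^{<\kappa}$ be arbitrary. Apply Lemma 3.3 to a $\lambda$-supercompactness embedding $i$, with $\theta=2^\mu$, and choose $\delta\ge\lambda,|s|^M$. Since $\lambda<i(\kappa)$, we have $j''\lambda=k(i''\lambda)\in M$. Now use 3.1(a) and Corollary 2.2. ∎

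A filter $F\in V[G]$ is *accessible* if $F\in\overline N$ for some embedding $i:V[G]\to\overline N$ that is a class of $V[G]$. Hamkins asks in addition that $i$ be a strong compactness embedding, but this will not be needed.

**Indestructibility Theorem 3.5.** *In case (B), if $\kappa$ is strongly compact in $V$, then in $V[G]$ its strong compactness is indestructible by $\mathbb Q_F$ for every accessible $\kappa$-complete filter $F$ on $\kappa$.*

**Proof.** Let $i$ witness accessibility and put $N=\bigcup_\alpha i(V_\alpha)$. Then $i\restriction V:V\to N$ is elementary, $i(G)$ is $N$-generic and $\overline N=N[i(G)]$. Two checks will show that $i(G)$ is a continuation for $i\restriction V$.

First, $N_{\kappa+1}=V_{\kappa+1}$. It is clear that $N_\kappa=V_\kappa$ and $V_{\kappa+1}\subseteq N$. If $x\in N_{\kappa+1}$, then $x\in V[G]$ and $x\cap V_\alpha\in V_\kappa$ for all $\alpha<\kappa$. Use the Factor Lemma to extend a normal ultrapower $e$ of $V$ generically to an embedding $e^+$ of $V[G]$. By elementarity, $x=e^+(x)\cap V_\kappa\in e(V_\kappa)\subseteq V$.

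Second, $\kappa\in\operatorname{dom}i(f)$. Any condition of $\mathbb F$ can be extended to jump over a point of a given unbounded subset of $\kappa$, so $f$ has no subset of size $\kappa$ in $V$. Thus every condition $q\in N$ contained in $i(f)$ has $|q\restriction\kappa|<\kappa$ and $q''\kappa\subseteq\kappa$. Such a $q$ can be extended to have $\kappa$ in its domain, so the claim follows by genericity.

Let $\mathbb S_0\in N[G]$ be the possibly trivial poset that $i(G)$ selects at stage $\kappa$, and let $h_0$ be its generic. By the Factor Lemma, $F$ and $\mathbb Q_F$ belong to $N[G][h_0]$. This model is contained in $V[G]$, so $\mathbb Q_F$ is ${<}\kappa$-closed in it and $g$ is generic over it. Hence
$$\mathbb S=\mathbb S_0*\dot{\mathbb Q}_F$$
is allowed at $\kappa$ in $N[G]$, for a suitable name $\dot{\mathbb Q}_F$. It has rank below $i(\kappa)$, and $h=h_0*g$ is $N[G]$-generic for it.

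Given $\lambda\geq\kappa$, take $\mu\ge\lambda^{<\kappa},|\mathbb Q_F|$. Apply Lemma 3.3 to $i\restriction V$ with $\theta=2^\mu$, and choose $\delta\ge i(\kappa),|s|^M$. The models $M[G]$ and $N[G]$ agree below rank $i(\kappa)$, so $\mathbb S$ and $h$ serve for $j$ as well. Now use 3.1(c) and Corollary 2.2. ∎

That proves statement 2. The remaining statements are quicker.

**Indestructibility Theorem 3.6.** *If $\kappa$ is supercompact in $V$, then in $V[G]$ its supercompactness is indestructible by ${<}\kappa$-directed closed forcing. If $\kappa$ is $\lambda$-supercompact and $2^{\lambda^{<\kappa}}=\lambda^+$ in $V$, then in $V[G]$ its $\lambda$-supercompactness is indestructible by such forcing of size at most $\lambda$.*

**Proof.** For the first assertion, given $\mathbb Q$ and $\lambda\geq\kappa$, take $\mu\ge\lambda^{<\kappa},|\mathbb Q|$ and a $2^\mu$-supercompactness embedding with $\delta\ge2^\mu$. For the second, note that $\lambda^{<\kappa}=\lambda$, and take $\mu=\lambda$ and a $\lambda$-supercompactness embedding with $\delta\ge\lambda$. In both cases $s=j''2^\mu$ witnesses (C$_\mu$), and (M) holds by 3.1(a). Apply Corollary 2.2. ∎

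**Indestructibility Theorem 3.7.** *Suppose that $2^\kappa=\kappa^+$ and that $j:V\to M$ is $H(\chi)$-strong, with $j(f)(\kappa)\ge\chi$ in case (A). Then $\kappa$ is $H(\chi)$-strong after forcing over $V[G]$ with any of the following:*

1. *a ${\le}\kappa$-strategically closed poset $\mathbb S$ with $|\mathbb S|^{<\kappa}<\chi$;*
2. *$\mathrm{Add}(\kappa,1)$;*
3. *$\mathbb Q_S$ or $\widetilde{\mathbb Q}_S$, where $S\in V$ and $\kappa\in j(S)$.*

*In particular, a strong cardinal with $2^\kappa=\kappa^+$ becomes indestructible by $\mathrm{Add}(\kappa,1)$ and by all ${\le}\kappa$-strategically closed forcing.*

**Proof.** Take $\delta\ge\chi$. The set $s=j''\kappa^+$ witnesses (C$_\kappa$). Counting names gives $H(\chi)^{V[G]}\subseteq M[G]$. In cases 2 and 3, (M) holds by Lemma 3.1.

In case 1, we may assume that the conditions of $\mathbb S$ form an ordinal. Then $\mathbb S$ and its strategies for games shorter than $\kappa$ lie in $H(\chi)^{V[G]}$, so $\mathbb S$ is allowed in $M[G]$. Let $h$ be the given generic for $\mathbb S$, let $W=V[G][h]$, and let $\mathbb Q$ be *trivial*. Then (M) is trivial, and $W$ has no $\kappa$-sequences of ordinals beyond those in $V[G]$.

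In every case $\chi$ remains a cardinal, and each bounded subset of $\chi$ in $W$ has a name in $H(\chi)^{V[G]}$, so it lies in $M[G][h]$. Apply Corollary 2.3. ∎

This completes the proof of the Main Lottery Preparation Theorem.

I close with two remarks on its formulation. They use the Gap Forcing Theorem [Ham01], which played no part above. Suppose that $W$ arises from $V$ by nontrivial forcing of size less than $\gamma$ followed by ${\le}\gamma$-strategically closed forcing. Let $e:W\to N$ be a class of $W$ with critical point above $\gamma$, and let $N$ be closed under $\gamma$-sequences. The theorem says that $e\restriction V:V\to V\cap N$ is amenable to $V$. Following [Ham00, Remark 1.2], one can arrange such a gap by adding a Cohen real before the preparation.

**Remark 3.8.** With a gap of this kind, no new measurable cardinals appear. The club obtained after Lemma 3.3 therefore avoids the measurable cardinals of the final model too. Theorem 3.2 also applies when $S$ is the set of non-measurable cardinals of $V[G]$.

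**Remark 3.9.** For $\lambda>\kappa$, being $\lambda$-strong is the same as being $H(\chi)$-strong for $\chi=\sup\{\beth_\nu^+\mid\nu<\lambda\}$. Any poset $\langle\mathbb S,\le\rangle$ of rank below $\lambda$ has $|\mathbb S|^{<\kappa}<\chi$. So Theorem 3.7 preserves $\lambda$-strongness under ${\le}\kappa$-strategically closed forcing of rank below $\lambda$, provided that $\beth_\nu<\chi$ still holds afterwards for all $\nu<\lambda$.

The local claim in the proof of [Ham00, Theorem 4.10] omits this proviso, but it cannot be dropped. Assume the GCH and a gap as above. Let $\lambda=\kappa+\omega\cdot2$, and let $\kappa$ be $\lambda$-strong but not $(\lambda+1)$-strong in $V$. The forcing $\mathrm{Add}(\kappa^+,\kappa^{+\omega+1})$ has a copy of rank below $\lambda$, and it raises $\beth_{\kappa+\omega}$ to $\beth_\lambda^V$. If $\kappa$ remained $\lambda$-strong, the target of a $(\kappa+\omega+1)$-strong extender embedding would be closed under $\kappa$-sequences and would contain every subset of $\beth_\lambda^V$. By the Gap Forcing Theorem, $\kappa$ would then be $(\lambda+1)$-strong in $V$. This is why I state the level-by-level result in terms of $H(\chi)$.

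## Bibliography

[AptDimUsu19] Arthur W. Apter, Stamatis Dimopoulos and Toshimichi Usuba, *Strongly compact cardinals and the continuum function*, arXiv:1901.05313 (2019).

[Cum10] James Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer (2010), 775–883.

[GitShl89] Moti Gitik and Saharon Shelah, *On certain indestructibility of strong cardinals and a question of Hajnal*, Archive for Mathematical Logic **28** (1989), 35–42.

[Ham00] Joel David Hamkins, *The lottery preparation*, Annals of Pure and Applied Logic **101** (2000), 103–146. Theorem numbers refer to arXiv:math/9808012.

[Ham01] Joel David Hamkins, *Gap forcing*, Israel Journal of Mathematics **125** (2001), 237–252.

[Jec03] Thomas Jech, *Set Theory*, third millennium edition, Springer (2003).

[Kan03] Akihiro Kanamori, *The Higher Infinite*, second edition, Springer (2003).

[Lav78] Richard Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel Journal of Mathematics **29** (1978), 385–388.

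[Men74] Telis K. Menas, *On strong compactness and supercompactness*, Annals of Mathematical Logic **7** (1974), 327–359.
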